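\documentclass[amsmath,amssymb,onecolumn,pra]{revtex4}
\newcommand{\ket}[1]{\vert{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}\vert}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\sech}{\mathop{\mathrm{sech}}\nolimits}
\newcommand{\cL}{{\cal L}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cO}{{\cal O}}

\begin{document}
\title{Unambiguous measurement of information scrambling at the optimal sampling cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately an out-of-time-ordered correlation (OTOC) function can be freed from unknown Markovian decoherence by forward and backward evolution. The constant-time protocol of Khurana, Krithika and Mahesh was designed for this task, but we show that it can report a spurious decay even in an integrable star-topology system. We replace it by an explicit weighted sum of constant-time experiments, which has an error guarantee for every Hamiltonian and every Lindblad dissipator. For noise of integrated strength $\kappa$ and $N=e^{\pi\nu}$ runs, with $\nu\ge\max(1,\kappa)$, the root-mean-square error is at most $\sqrt2\exp(-\int_\kappa^\nu\sqrt{\nu/\rho-1}\,d\rho)$. No protocol with the same controls, even an adaptive or nonlinear one, improves this worst-case error by more than a factor $O(\ln^2N)$. The optimal number of runs for a small error $\epsilon$ is therefore $\epsilon^{-2}\exp\sqrt{(32\kappa/\pi)\ln(1/\epsilon)}$ up to logarithmic factors. At fixed error and strong noise it is $e^{\pi\kappa+o(\kappa)}$.
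\end{abstract}
\maketitle

\section{Introduction}
\textit{Scrambling} moves quantum information from simple observables into many-body correlations. Its usual signature is the decay of an out-of-time-ordered correlation (OTOC) function \cite{otoc}, which has been measured with nuclear magnetic resonance (NMR), trapped ions and superconducting circuits \cite{expts}. These experiments reverse the Hamiltonian but cannot reverse decoherence, so an observed decay has two possible causes.

Several remedies are known. Teleportation verifies scrambling with the help of a second copy of the system \cite{teleport}. Division by a reference echo removes the noise approximately \cite{swingle}. Khurana, Krithika and Mahesh \cite{kkm} proposed a constant-time protocol (CTP), which varies the net evolution time at a fixed total duration, and demonstrated it in a hierarchical star-topology system (HSTS). They gave no bound on the remaining error.

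Error bounds are available for zero-noise extrapolation \cite{temme,libenjamin}, in which the noise is amplified and the data are continued back to zero noise. Amplification by forward and backward evolution underlies the KIK method and its layered form \cite{kik}, and scaled Hamiltonians are established in NMR \cite{sanchez}. Mohammadipour and Li \cite{ml} proved that polynomial extrapolation reaches error $\epsilon$ with $\epsilon^{-2-c}$ samples under a weak-noise condition, where $c>0$ depends on the range of amplification. Virtual noise scaling \cite{uzdin} greatly lowers the overhead, which remains a power of the inverse bias. Methods that treat the signal as a Laplace transform have recently been applied to nuclear-spin OTOCs \cite{zhang,suchsland}, and Ref.~\cite{suchsland} also shows that inserting known errors is more powerful than amplifying them. On the negative side, finite sets of amplification levels leave the limit ambiguous \cite{kumar}, and error mitigation in general needs exponentially many samples \cite{lower}. The general lower bounds also cover probabilistic error cancellation \cite{temme,pec}, so they cannot exceed its cost. To our knowledge, the optimal cost of removing noise by amplification has not been determined.

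In this work we find that cost for OTOC measurements, together with a protocol that attains it. The overhead beyond shot noise grows more slowly than any power of $1/\epsilon$, at every noise strength. A matching lower bound fixes the constants in the exponent. The upper bound combines Carleman's quenching method \cite{aizenberg} with a sinc-type residue formula \cite{stenger}, and the lower bound uses Le Cam's two-point method. Related analyses of other extrapolation problems appear in Refs.~\cite{bdm,pw}. The new ingredients are the sampling points and weights, and the physical systems that show them to be optimal.

Section II defines the measurement problem. Section III computes the CTP signal of the HSTS exactly in the presence of spin flips. Section IV gives the new protocol and the main theorem, and Section V concludes. The proofs are in the appendices.

\section{OTOC function and its measurement under decoherence}
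Consider a finite-dimensional system with Hamiltonian $\cH$, and put $\cL=-i[\cH,\cdot\,]$. Let $A\neq0$ be Hermitian with eigenvalues in $\{0,\pm1\}$, such as a Pauli operator or a suitably normalized multiple quantum coherence (MQC). Write $\langle X,Y\rangle=\tr(X^\dagger Y)/\tr A^2$. We treat two correlators, each with its shortest measurement time $\tau$:
\begin{align}
\cO(t)&=\langle A,e^{t\cL}A\rangle, & \tau&=t, \label{o1}\\
\cO(t)&=\langle A,e^{-t\cL}\cB e^{t\cL}A\rangle
=\frac{\tr[B^\dagger(t)AB(t)A]}{\tr A^2}, & \tau&=2t. \label{o2}
\end{align}
Here $B$ is unitary, $\cB X=BXB^\dagger$ and $B(t)=e^{i\cH t}Be^{-i\cH t}$. Equation~(\ref{o1}) is the OTOC measured in Ref.~\cite{kkm}, and Eq.~(\ref{o2}) is the standard infinite-temperature OTOC.

Decoherence is described by an unknown dissipator
\begin{equation}
\cD X=\sum_k\Big(L_kXL_k^\dagger-\tfrac12\{L_k^\dagger L_k,X\}\Big),
\end{equation}
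which does not change when $\cH$ is reversed or scaled. We assume only a bound $\kappa>0$ on its strength, in one of two classes.

(i) \textit{Self-adjoint noise.} $\cD$ is self-adjoint for $\langle\cdot,\cdot\rangle$, with spectrum in $[-\kappa/\tau,0]$. This includes dephasing and infinite-temperature relaxation. Pauli noise of total jump rate at most $\Gamma$ belongs to this class with $\kappa=2\Gamma\tau$.

(ii) \textit{General noise.} The jump operators are arbitrary, with $\|\sum_kL_k^\dagger L_k\|\le\Gamma$. Here we set $\kappa=\pi\Gamma\tau$, which makes the results for the two classes identical.

A \textit{run} starts in the maximally mixed state of the $+1$ or $-1$ eigenspace of $A$, chosen with probability proportional to its dimension. It applies finitely many evolutions with generators $h\cL+\cD$, where $-1\le h\le1$. For Eq.~(\ref{o2}) these may be separated by ideal pulses $B$ or $B^\dagger$. Finally $A$ is measured, and the product of the initial and final eigenvalues is recorded. If ${\cal E}$ is the applied channel, this outcome lies in $[-1,1]$ and its mean is the signal $S=\langle A,{\cal E}A\rangle$. Section IV\,A shows how to obtain intermediate values of $h$ from $h=\pm1$.

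A \textit{protocol} is told $t$, $\kappa$ and the noise class, and nothing else about the system. It makes at most $N$ runs, which may be chosen randomly and adaptively, and it may process the outcomes in any way. This covers the CTP, division by a reference echo, and global or layerwise amplification followed by any fit. We study the best worst-case error
\begin{equation}
\epsilon_*(N)=\inf_{\rm protocols}\ \sup_{\rm systems}\
\Big(\mathbb E\,\big[\widehat{\cO}-\cO(t)\big]^2\Big)^{1/2},
\end{equation}
where $\widehat\cO$ is the estimate and the supremum covers all finite systems with noise in the given class.

\section{Constant-time signal of an MQC in a HSTS}
The CTP with total duration $T\ge t$ records
\begin{equation}
S(t,T)=\big\langle A,\ e^{(T-t)(-\cL+\cD)/2}\,e^{(T+t)(\cL+\cD)/2}A\big\rangle . \label{ctp}
\end{equation}
If $\cD$ damps every operator into which $A$ evolves at one common rate, then $S(t,T)/S(0,T)=\cO(t)$. The following example shows what can happen otherwise.

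The HSTS of Ref.~\cite{kkm} has a central $^{31}$P spin and three branches, each with two $^1$H and three $^{19}$F spins. Without external fields it is integrable. Its Hamiltonian has a term $(\pi J/2)\sigma_z\sigma_z$ for every P--H pair and for every H--F pair within a branch. Take the seven-quantum coherence
\begin{equation}
A=\big(\ket{0}\bra{1}^{\otimes7}+\ket{1}\bra{0}^{\otimes7}\big)^{PH}\otimes \openone^F,
\end{equation}
and let each $^{19}$F spin flip with jump operator $\sqrt\gamma\,\sigma_x$.

The energies of the two P--H states differ by $\omega\sum_j\sigma^F_{jz}$, where $\omega=2\pi J$. Hence $\cO(t)=\cos^9\omega t$. Under the noisy dynamics, the operator multiplying $\ket0\bra1^{\otimes7}$ remains a product of nine diagonal matrices. The two entries of each evolve with $\mp i\omega\sigma_z+\gamma(\sigma_x-1)$, where the sign gives the direction of evolution. Put $\Omega^2=\omega^2-\gamma^2$ and $t_\pm=(T\pm t)/2$. Since $(\mp i\omega\sigma_z+\gamma\sigma_x)^2=-\Omega^2$, each spin contributes the factor
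\begin{equation}
e^{-\gamma T}\Big[\cos\Omega t_+\cos\Omega t_-+\frac\gamma\Omega\sin\Omega T
+\frac{\omega^2+\gamma^2}{\Omega^2}\sin\Omega t_+\sin\Omega t_-\Big].
\end{equation}
It follows that
\begin{equation}
\frac{S(t,T)}{S(0,T)}=\Big(\frac{\cos\Omega t+b}{1+b}\Big)^9,\qquad
b=\frac{\gamma\Omega\sin\Omega T-\gamma^2\cos\Omega T}{\omega^2}.
\end{equation}
The revival at $\omega t=\pi$ has magnitude $1-18(\gamma/\omega)\sin\omega T+O(\gamma^2)$, so the noise survives at first order. As $\gamma\to\omega$ the ratio becomes $[1-\gamma^2t^2/(2+2\gamma T+\gamma^2T^2)]^9$, which decreases monotonically on $0\le t\le T$. Thus the CTP can show a complete loss of revivals when the true OTOC is periodic.

\section{Optimal recovery of scrambling dynamics}
\subsection{Weighted constant-time protocol}
For Eqs.~(\ref{o1}) and (\ref{o2}) respectively, define the entire function
\begin{equation}
f(z)=\langle A,e^{t(\cL+z\cD)}A\rangle
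\quad\mbox{or}\quad
f(z)=\langle A,e^{t(-\cL+z\cD)}\cB e^{t(\cL+z\cD)}A\rangle .
\end{equation}
Then $f(0)=\cO(t)$. For $\lambda\ge1$, a run of duration $\lambda\tau$ with $h=\pm1/\lambda$ has signal $f(\lambda)$.

Choose $\nu\ge\kappa$, and define $\theta\in[0,\pi/2)$, $E$ and $Q$ by
\begin{equation}
\cos^2\theta=\frac\kappa\nu,\qquad
E=\int_\kappa^\nu\!\sqrt{\frac\nu\rho-1}\,d\rho=\nu\theta-\kappa\tan\theta,\qquad
Q=\int_0^\kappa\!\sqrt{\frac\nu\rho-1}\,d\rho=\frac{\pi\nu}2-E. \label{EQ}
\end{equation}
The integrals follow from the substitution $\rho=\nu\cos^2\alpha$. With $a=\tan^2\theta$, introduce for the two noise classes
\begin{align}
\mbox{(i)}\quad \lambda(v)&=(1+a)\cosh v-a\sech v, & \phi(v)&=\kappa a\tanh v, \label{map1}\\
\mbox{(ii)}\quad \lambda(v)&=v^2(\coth^2v+a), & \phi(v)&=\kappa\,[v(\coth^2v+a)-\coth v], \label{map2}
\end{align}
and put $\psi(v)=\nu v+\phi(v)$. The singularities at $v=0$ are removable. On the real axis $\lambda\ge1$, and $\psi$ is odd with $\psi'\ge\nu$ (Appendix~\ref{appB}). For $j\in\mathbb Z$, let $v_j$ be the real solution of $\psi(v_j)=j\pi$, and set
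\begin{equation}
\lambda_j=\lambda(v_j),\qquad
c_j=\frac{(-1)^j\tan\theta\,\sinh Q}{(1+\sec^2\theta\,\sinh^2v_j)\,\psi'(v_j)} . \label{weights}
\end{equation}
Here $\lambda_0=1$, the indices $\pm j$ describe the same experiment, and the weights decay geometrically in $|j|$.

\textbf{Proposition.} \textit{Let $\nu>\kappa$ and $\nu\ge1$. For every system with noise in the given class,}
\begin{equation}
\Big|\sum_jc_jf(\lambda_j)-\cO(t)\Big|\le e^{-E},\qquad
\sum_j|c_j|\le\cosh Q,\qquad
\sum_j|c_j|\lambda_j\le2\tan\theta\sinh Q. \label{prop}
\end{equation}

The proof is in Appendices~\ref{appA} and \ref{appB}. The \textit{weighted CTP} repeats the following steps $N$ times and averages the records.
\begin{itemize}
\item[(a)] Draw $j$ with probability $|c_j|/\cosh Q$. With the remaining probability, record zero and make no run.
\item[(b)] Make one run of duration $\lambda_j\tau$, and record its outcome multiplied by $(-1)^j\cosh Q$.
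\end{itemize}
The bias is at most $e^{-E}$, and the variance is at most $e^{2Q}/N$. These balance at $N=e^{\pi\nu}$, where
\begin{equation}
\mathbb E\,\big[\widehat\cO-\cO(t)\big]^2\le2e^{-2E}. \label{upper}
\end{equation}
The mean evolution time per repetition is at most $2\tau\tan\theta\le2\tau\sqrt{\nu/\kappa}$, so long runs are rare. The same durations and weights serve for every earlier time $t'<t$, because one may replace $\cH$ by $(t'/t)\cH$. The whole OTOC curve is therefore one fixed linear combination of constant-time curves.

Suppose now that only $h=\pm1$ is available. Replace each leg of the run by $m$ CTP blocks of the form (\ref{ctp}), each with net time $t/m$ and duration $\lambda t/m$. This is similar to the layering of Ref.~\cite{kik}. In the norm induced by the trace norm, Lindblad generators $X,Y$ satisfy the standard Trotter bound $\|e^Ye^X-e^{X+Y}\|\le\|[X,Y]\|/2$. For one block, $[X,Y]=\pm(\lambda^2-1)t^2[\cL,\cD]/2m^2$. The signal therefore differs from $f(\lambda)$ by at most $(\lambda^2-1)t\tau\|[\cL,\cD]\|/4m$. With $m=\lceil m_0\lambda_j\rceil$ blocks for the $j$th experiment, Eq.~(\ref{prop}) bounds the additional bias by
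\begin{equation}
\frac{t\tau\,\|[\cL,\cD]\|\,\tan\theta\,\sinh Q}{2m_0}.
\end{equation}
Given any bound on the commutator, this is made small by more frequent reversals, with no increase in the number or duration of the runs.

\subsection{Sampling cost and its optimality}
\textbf{Theorem.} \textit{Fix either correlator and either noise class. If $\nu=(\ln N)/\pi\ge\max(1,\kappa)$, then}
\begin{equation}
\frac{e^{-E}}{40\max(1,\kappa\nu)}\ \le\ \epsilon_*(N)\ \le\ \sqrt2\,e^{-E}. \label{main}
\end{equation}
\textit{If instead $1\le N\le\exp(\pi\kappa-\pi^2\kappa^{2/3})$, then $\epsilon_*(N)>1/3$. The lower bounds hold even for systems with $[\cL,\cD]=0$, and in class (i) even for Pauli noise of total jump rate at most $\kappa/2\tau$.}

The upper bound is Eq.~(\ref{upper}); at $\nu=\kappa$ the estimate $\widehat\cO=0$ suffices. The lower bounds are proved in Appendices~\ref{appC} and \ref{appD}. Since $\kappa\le\nu$, the two sides of Eq.~(\ref{main}) differ by a factor $O(\ln^2N)$, uniformly in the noise strength.

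Let $N_*$ be the least $N$ with $\epsilon_*(N)\le\epsilon$. Two limits are of interest.

\textit{High accuracy.} Fix $\kappa$ and let $\epsilon\to0$. Applying Eq.~(\ref{main}) at $N_*$ and $N_*-1$ gives $E=\ln(1/\epsilon)+O(\ln\nu)$. Equation~(\ref{EQ}) gives $\ln N=2E+2Q$ and $Q=2\sqrt{\kappa\nu}+O(\nu^{-1/2})$. Therefore
\begin{equation}
N_*=\frac1{\epsilon^2}\exp\Big[\sqrt{\frac{32\kappa}{\pi}\ln\frac1\epsilon}+O\Big(\ln\ln\frac1\epsilon\Big)\Big].
\end{equation}
The power-law overheads of Refs.~\cite{ml,uzdin} are thus avoidable, while a bounded overhead is impossible.

\textit{Strong noise.} Fix $\epsilon\le1/3$ and let $\kappa\to\infty$. At fixed $\kappa$ we have $dE/d\theta=2\kappa\theta\sec^2\theta\tan\theta\ge2\kappa\theta^2$, so $E\ge2\kappa\theta^3/3$. Hence $\theta=O(\kappa^{-1/3})$ suffices, which means $\nu=\kappa+O(\kappa^{1/3})$. Together with the second statement of the theorem, this gives
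\begin{equation}
\ln N_*=\pi\kappa+O(\kappa^{2/3}).
\end{equation}
The leading exponent is $\pi^2\Gamma\tau$ for general noise and $2\pi\Gamma\tau$ for Pauli noise. Probabilistic error cancellation of known Pauli noise uses $e^{4\Gamma\tau}/\epsilon^2$ runs \cite{pec}, but it needs a noise model and additional gates. The optimal exponent without these resources is larger by exactly the factor $\pi/2$. This quantifies, in the worst case, the advantage of error insertion noted in Ref.~\cite{suchsland}.

The proposition uses only the growth bounds of Appendix~\ref{appA}. For class (ii), their proof applies to any initial state, any observable of norm at most one, and any sequence of Hamiltonians and ideal pulses. The weights (\ref{weights}) and the guarantee (\ref{upper}) therefore hold for zero-noise extrapolation of general expectation values as well.

\section{Conclusions}
A single constant-time experiment does not in general separate scrambling from decoherence. A weighted sum of such experiments does so to any prescribed accuracy, given only a bound on the noise strength. We have given the durations and weights explicitly, and shown that the resulting error is optimal up to a factor $O(\ln^2N)$.

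The analysis assumes Markovian noise that is unaffected by the control, together with ideal preparation, pulses and readout. It does not cover coherent errors in the reversal, or the memory effects suggested by the data of Ref.~\cite{kkm}. The lower bound is a worst case over systems of all sizes. Prior knowledge of a particular system, or further resources such as a second copy, can reduce the cost. Closing the logarithmic gap in Eq.~(\ref{main}) remains open.

\appendix
\section{Growth of the signal in the complex plane}
\label{appA}
We first show that $|f(z)|\le e^{G(z)}$ for all complex $z$, where
\begin{equation}
\mbox{(i)}\quad G(z)=\kappa\max(0,-\re z),\qquad
\mbox{(ii)}\quad G(z)=\frac\kappa\pi\,(|z|-\re z). \label{growth}
\end{equation}

In class (i), $\cL$ is anti-self-adjoint and $\cB$ is unitary for $\langle\cdot,\cdot\rangle$. The self-adjoint part of $\pm\cL+z\cD$ is $(\re z)\cD\le G(z)/\tau$. Each leg therefore has norm at most $e^{tG(z)/\tau}$, and the Cauchy--Schwarz inequality gives the claim.

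In class (ii), put $K=\sum_kL_k^\dagger L_k$. For unit vectors $\ket p,\ket q$ and small $\delta>0$,
\begin{equation}
e^{\delta z\cD}\ket p\bra q=\Big(1-\frac{\delta zK}2\Big)\ket p\bra q\Big(1-\frac{\delta zK}2\Big)
+\delta z\sum_kL_k\ket p\bra qL_k^\dagger+O(\delta^2).
\end{equation}
Let $\bar K=(\bra pK\ket p+\bra qK\ket q)/2\le\Gamma$. The first term has trace norm $1-\delta\bar K\,\re z+O(\delta^2)$. The second has trace norm at most $\delta|z|\sum_k\|L_kp\|\,\|L_kq\|\le\delta|z|\bar K$. The trace-norm unit ball is the convex hull of the operators $\ket p\bra q$, so
\begin{equation}
\|e^{\delta z\cD}\|\le1+\delta\,\Gamma(|z|-\re z)+O(\delta^2).
\end{equation}
Unitary conjugations preserve the trace norm, and the Lie product formula gives $\|e^{t(\pm\cL+z\cD)}\|\le e^{t\Gamma(|z|-\re z)}$. The claim follows because $\|A\|_\infty\|A\|_1=\tr A^2$.

Next we show that, for $v=x+iy$ with $0\le y<\pi/2$,
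\begin{equation}
0\le G(\lambda(v))\le\im\phi(v). \label{strip}
\end{equation}

In class (i), write $D=|\cosh v|^2=\sinh^2x+\cos^2y$. Then $\im\phi=\kappa a\sin y\cos y/D\ge0$. Since $\re\cosh v\ge0$,
\begin{equation}
-\re\lambda\le a\,\re(\sech v-\cosh v)=\frac{a\cos y}{D}\cosh x\,(\sin^2y-\sinh^2x).
\end{equation}
If the last bracket is not positive, then $G(\lambda)=0$. Otherwise
\begin{equation}
\cosh x\,(\sin^2y-\sinh^2x)\le\sin^2y\,(1+\sinh^2x)(1-\sinh^2x)\le\sin y,
\end{equation}
which gives Eq.~(\ref{strip}).

In class (ii), the function $G(\lambda(v))-\im\phi(v)$ is subharmonic and is continuous on the closed strip. It is bounded, because $G(\lambda)=2\nu y^2/\pi+o(1)$ and $\im\phi=\nu y+o(1)$ as $|x|\to\infty$. Both terms vanish at $y=0$. At $y=\pi/2$ we have $\coth v=\tanh x$, and both terms equal $(\pi\kappa/2)(\tanh^2x+a)$. The maximum principle for bounded subharmonic functions in a strip gives Eq.~(\ref{strip}).

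\section{Bias and weights of the protocol}
\label{appB}
The functions $\lambda$ and $\psi$ are analytic for $|\im v|<\pi/2$ and real on the real axis; $\lambda$ is even and $\psi$ is odd. By Eq.~(\ref{strip}), $\im\psi\ge\nu\,\im v$ in the upper half of this strip. Hence $\psi'\ge\nu$ on the real axis, and the only zeros of $\sin\psi$ in the strip are the simple zeros $v_j$.

Define
\begin{equation}
P(v)=\frac{\tan\theta}{\pi(1+\sec^2\theta\,\sinh^2v)},\qquad v_*=i\Big(\frac\pi2-\theta\Big).
\end{equation}
The only poles of $P$ in the closed strip are $\pm v_*$, with residues $\pm1/(2\pi i)$. Since $\tanh v_*=i\cot\theta$, both noise classes have
\begin{equation}
\lambda(v_*)=0,\qquad \phi(v_*)=i\kappa\tan\theta,\qquad \psi(v_*)=iQ.
\end{equation}
As $y\uparrow\pi/2$, the function $P(x+iy)$ converges in $L^1(dx)$ to
\begin{equation}
P(x+i\pi/2)=-\frac{\sin2\theta}{\pi(\cosh2x-\cos2\theta)}<0,\qquad
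\int|P(x+i\pi/2)|\,dx=1-\frac{2\theta}\pi. \label{top}
\end{equation}

Let $Y$ be one of the even functions $f(\lambda(v))$, $\cos\psi$ or $\lambda\cos\psi$. Integrate $YP/\sin\psi$ around the rectangle $|\re v|\le X$, $|\im v|\le y$, where $\pi/2-\theta<y<\pi/2$ and $\psi(X)\in\pi(\mathbb Z+\frac12)$. As $\re v\to+\infty$, $\psi$ approaches an affine function with real coefficients, uniformly in the strip. On the vertical sides we therefore have $|\sin\psi|\ge|\sin\re\psi|\to1$ as $X\to\infty$. Also $\im\phi$ stays bounded there, so $YP\to0$ by Eqs.~(\ref{growth}) and (\ref{strip}). The integrand is odd, so the two horizontal sides contribute equally. The residue theorem gives
\begin{equation}
\sum_jc_jY(v_j)=Y(v_*)+i\sinh Q\int_{\im v=y}\frac{Y(v)P(v)}{\sin\psi(v)}\,dv, \label{residue}
\end{equation}
where $c_j=(-1)^j\pi\sinh Q\,P(v_j)/\psi'(v_j)$ agrees with Eq.~(\ref{weights}). The three choices of $Y$ give the three bounds in Eq.~(\ref{prop}).

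\textit{Bias.} Take $Y=f(\lambda(v))$, so that $Y(v_*)=\cO(t)$. We use $|\sin\psi|\ge\sinh\im\psi$ and the inequality $\sinh(p+q)\ge e^p\sinh q$ for $p,q\ge0$. On the line of integration,
\begin{equation}
\Big|\frac{Y}{\sin\psi}\Big|\le\frac{e^{\im\phi}}{\sinh(\im\phi+\nu y)}\le\frac1{\sinh\nu y}.
\end{equation}
Let $y\uparrow\pi/2$. By Eq.~(\ref{top}), the bias is at most $\sinh Q/\sinh(Q+E)\le e^{-E}$.

\textit{Total weight.} Take $Y=\cos\psi$. Then $\sum_j|c_j|=\cosh Q+\sinh Q\,\re\!\int iP\cot\psi\,dv$. On the line of integration, $\im\cot\psi<0$ and $|\cot\psi|\le\coth\nu y$. Replacing $P$ by its negative boundary value (\ref{top}) changes the integral by $o(1)$ as $y\uparrow\pi/2$, and makes the real part of the integrand negative. Hence $\sum_j|c_j|\le\cosh Q$.

\textit{Duration.} Take $Y=\lambda\cos\psi$, so that $Y(v_*)=0$. Now $\lambda P=R\tan\theta/\pi$, where $R=\sech v$ in class (i) and $R=v^2/\sinh^2v$ in class (ii). There is no pole at $v_*$, so the line may be moved to $y=\pi/4$. There $|\cosh v|^2=|\sinh v|^2=\frac12\cosh2x$. Thus $\int|R|\,dx\le\int2e^{-|x|}dx=4$ in class (i), and $\int|R|\,dx=\pi^3/8<4$ in class (ii). For $\nu\ge1$ we obtain
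\begin{equation}
\sum_j|c_j|\lambda_j\le\frac4\pi\coth\Big(\frac\pi4\Big)\tan\theta\sinh Q\le2\tan\theta\sinh Q .
\end{equation}

\section{Two systems that are hard to distinguish}
\label{appC}
Let $\Sigma$ be the interval $[0,\kappa]$ in class (i), and the circle $\{(\kappa/\pi)(1-e^{i\xi}):0\le\xi<2\pi\}$ in class (ii).

\textbf{Lemma.} \textit{Let $\sigma$ be a real signed measure on $\Sigma$ of total variation at most one, and put $g(\lambda)=\int\re e^{-\lambda s}\,d\sigma(s)$. If $|g(\lambda)|\le\delta\le N^{-1/2}$ for all $\lambda\ge1$, then}
\begin{equation}
\epsilon_*(N)\ge|g(0)|\,\big(1-\delta\sqrt N\big)^{1/2}. \label{lecam}
\end{equation}

To prove this, we construct two sequences of free-fermion systems, labeled $\pm$, whose OTOCs tend to $\pm g(0)$. They are spin systems by the Jordan--Wigner transformation.

\textit{Decay rates.} Draw $s$ from $|\sigma|$, and let $\chi=\pm1$ be the sign of $\sigma$ at $s$. With the remaining probability take $s=0$ and a fair sign $\chi$. Then $g(\lambda)=\mathbb E[\chi\,\re e^{-\lambda s}]$. For each $n$ choose pairs $(s_k,\chi_k)$, $k=1,\dots,n$, whose empirical distribution converges weakly to that of $(s,\chi)$.

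\textit{One block.} Let $I_x$ be the $x$ component of a spin $n$, which is the hopping matrix of a perfect-state-transfer chain \cite{pst}. Let $\ket\alpha=e^{-i\alpha I_x}\ket{I_z=n}$. These vectors are $2\pi$-periodic in $\alpha$, and
\begin{equation}
\langle\alpha\vert\alpha'\rangle=\cos^{2n}\frac{\alpha-\alpha'}2. \label{overlap}
\end{equation}
A block has $2n+2$ fermionic modes, including two fixed orthonormal modes $e$ and $e'$. A block of type $\chi$ has the one-particle Hamiltonian $(\pi/t)I_x\oplus0$, in a basis chosen as follows.
\begin{itemize}
\item For Eq.~(\ref{o1}), $e=(\ket0+\chi\ket\pi)/\sqrt2$.
\item For Eq.~(\ref{o2}), $e=\ket0$. The mode $e'$ is $\ket\pi$ if $\chi=-1$, and is the uncoupled mode if $\chi=+1$. The pulse $B=B^\dagger$ changes the sign of $e'$.
\end{itemize}

Fix a run of duration $\lambda\tau$. Let $C_\chi$ be its noiseless one-particle amplitude from $e$ to $e$, which is real by Eq.~(\ref{overlap}). During the run, the angle $\alpha=(\pi/t)\int h\,dt'$ changes at speed at most $\pi/t$. As $n\to\infty$, vectors with angles distinct modulo $2\pi$ become orthogonal.

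For Eq.~(\ref{o1}), $C_\chi$ therefore tends to $1$ if the final angle is $0$ modulo $2\pi$, to $\chi$ if it is $\pi$, and to $0$ otherwise. For Eq.~(\ref{o2}), $C_\chi$ tends to $\chi^r$ if the final angle is $0$, where $r$ counts the pulses applied at angle $\pi$, and to $0$ otherwise. In both cases the limit either is independent of $\chi$ or equals $\chi$. The speed limit shows that the second alternative requires $\lambda\ge1$. For the sequence that defines $\cO(t)$, we have $C_\chi=\chi$ exactly.

\textit{The full systems.} System $\pm$ has $n$ blocks, of which the $k$th has type $\pm\chi_k$. The pulse $B$ acts on every block. Take $A=n^{-1/2}\sum_k(d_k+d_k^\dagger)$, where $d_k$ annihilates the mode $e$ of block $k$. Then $A^2=\openone$. Let $\hat n_k$ be the total particle number of block $k$.

In class (i), order the rates so that $0=s_0\le s_1\le\dots\le s_n$, and use the jump operators
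\begin{equation}
L_j=\sqrt{\frac{s_j-s_{j-1}}{2\tau}}\ \prod_{k\ge j}(-1)^{\hat n_k},\qquad j=1,\dots,n .
\end{equation}
This is Pauli noise of total rate $s_n/2\tau\le\kappa/2\tau$. In class (ii), write $s_k=\Gamma\tau(1-e^{i\xi_k})$ and use the single jump operator $\sqrt\Gamma\exp(i\sum_k\xi_k\hat n_k)$.

In both classes the jump operators and their adjoints commute with $\cH$ and $B$, so $[\cL,\cD]=[\cB,\cD]=0$. Every creation operator of block $k$ is an eigenoperator of $\cD$ with eigenvalue $-s_k/\tau$. Consequently
\begin{equation}
S_\pm=\frac1n\sum_kC_{\pm\chi_k}\,\re e^{-\lambda s_k},\qquad
\cO_\pm(t)=\pm\frac1n\sum_k\chi_k\ \longrightarrow\ \pm g(0).
\end{equation}
In the limit $n\to\infty$, each fixed run has either $S_+=S_-$, or $S_\pm=\pm g(\lambda)$ with $\lambda\ge1$.

\textit{Testing the two systems.} Fix the random seed of the protocol. Each outcome is $\pm1$, so the protocol is a finite decision tree and involves only finitely many different runs. The distributions of its outcome string therefore converge, as $n\to\infty$, to limits $p_\pm$.

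At each node, the two limiting outcome distributions have overlap (Bhattacharyya coefficient) at least $\sqrt{1-\delta^2}$. Summing over the outcomes from last to first gives $\sum\sqrt{p_+p_-}\ge(1-\delta^2)^{N/2}$. The total variation distance is then at most $[1-(1-\delta^2)^N]^{1/2}\le\delta\sqrt N$.

Any estimate has squared errors from $g(0)$ and $-g(0)$ whose average is at least $g(0)^2$. The limiting mean-square error, averaged over the two systems, is thus at least
\begin{equation}
g(0)^2\sum\min(p_+,p_-)\ge g(0)^2\,(1-\delta\sqrt N).
\end{equation}
Averaging over the seed and applying Fatou's lemma proves Eq.~(\ref{lecam}).

\section{Choice of the decay rates}
\label{appD}
Parametrize $\Sigma$ by a real variable $u$:
\begin{equation}
\mbox{(i)}\quad s(u)=\kappa\sech u,\qquad
\mbox{(ii)}\quad s(u)=\frac{\kappa}{\pi/2-iu},\quad e^{i\xi}=-\frac{\pi/2+iu}{\pi/2-iu}.
\end{equation}
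Let $\mu(u)$ be either $\frac12\sech^2u$ or a centered normal density, and define
\begin{equation}
F(\lambda)=\int_{-\infty}^\infty\mu(u)\exp[-\lambda s(u)+i\kappa\tanh u-i\nu u]\,du. \label{F}
\end{equation}
The symmetry $u\to-u$ shows that $F$ is real for real $\lambda$. We will take $g$ proportional to $F$.

\textit{Smallness for $\lambda\ge1$.} Let $u=x-iy$ with $0\le y<\pi/2$, and put $\eta=\pi/2-y$. Then
\begin{equation}
0\le\re(i\tanh u)=\frac{\sin\eta\cos\eta}{\sinh^2x+\sin^2\eta}\le\frac{\re s(u)}\kappa .
\end{equation}
In class (i) this holds because the right side is $\cosh x\sin\eta/(\sinh^2x+\sin^2\eta)$. In class (ii) the right side is $\eta/(x^2+\eta^2)$, and the inequality follows by cross-multiplication from $\sinh^2x\ge x^2$ and $\tan\eta\ge\eta\ge\sin\eta\cos\eta$. For $\lambda\ge1$, the first two terms of the exponent in Eq.~(\ref{F}) therefore have a sum with nonpositive real part. Shifting the contour gives
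\begin{equation}
|F(\lambda)|\le e^{-\nu y}\int|\mu(x-iy)|\,dx\qquad(\lambda\ge1). \label{small}
\end{equation}

\textit{Representation by a real measure.} We need $F(\lambda)=\int\re e^{-\lambda s}\,d\sigma_F(s)$ with $\sigma_F$ real. In class (i), take the image of $\mu(u)\cos(\kappa\tanh u-\nu u)\,du$ under $s(u)$. Its total variation satisfies $\|\sigma_F\|\le1$.

In class (ii), define $p(\xi)\,d\xi=\mu(u)e^{i\kappa\tanh u-i\nu u}du$, where $d\xi/du=\pi/(u^2+\pi^2/4)$. The numbers $a_k=\int e^{ik\xi}p\,d\xi$ are real by the same symmetry, and
\begin{equation}
F(\lambda)=e^{-\lambda\kappa/\pi}\sum_{k\ge0}a_k\frac{(\lambda\kappa/\pi)^k}{k!}.
\end{equation}
We may therefore take $d\sigma_F=r(\xi)\,d\xi$ with $r=(a_0+2\sum_{k\ge1}a_k\cos k\xi)/2\pi$.

Parseval's identity gives $\int Mr^2\le2\int M|p|^2$ for $M=1$. The same holds for $M=|1+e^{i\xi}|^2$, because the Fourier coefficients of $(1+e^{i\xi})r$ consist of two copies of the coefficients $a_k+a_{k+1}$, $k\ge0$, of $(1+e^{i\xi})p$. For any strictly positive $M$ that is a nonnegative combination of these two weights, the Cauchy--Schwarz inequality then yields
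\begin{equation}
\|\sigma_F\|^2\le\frac2\pi\int_0^{2\pi}\frac{d\xi}{M}\ \int_{-\infty}^\infty M\,\mu(u)^2\Big(u^2+\frac{\pi^2}4\Big)du. \label{tv}
\end{equation}

\textit{Lower bound in Eq.~(\ref{main}).} Take $\mu=\frac12\sech^2u$ and $N=e^{\pi\nu}$. Since $\mu(u)(u^2+\pi^2/4)\le\pi^2/8$, Eq.~(\ref{tv}) with $M=1$ gives $\|\sigma_F\|\le\pi/\sqrt2$. Choosing $\eta=1/\nu\le1$ in Eq.~(\ref{small}) gives
\begin{equation}
|F(\lambda)|\le\frac{e^{1-\pi\nu/2}}2\int\frac{dx}{x^2+\sin^2\eta}
=\frac{\pi e}{2\sin(1/\nu)\sqrt N}\le\frac{6\nu}{\sqrt N}\qquad(\lambda\ge1).
\end{equation}

It remains to bound $F(0)=W(\kappa)/\kappa$, where
\begin{equation}
W(\rho)=\frac\rho2\int\sech^2u\ e^{i\rho\tanh u-i\nu u}\,du .
\end{equation}
Up to normalization, $W$ is the regular Coulomb wave function \cite{as}. Directly, $W''+(1-\nu/\rho)W$ is the integral of the $u$ derivative of $\sech^2u\,e^{i\rho\tanh u-i\nu u}/2i$, so it vanishes. On $0<\rho<\nu$ we thus have
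\begin{equation}
W''=q^2W,\qquad q=\sqrt{\nu/\rho-1},\qquad W(0)=0,\qquad
W'(0)=\frac{\pi\nu}{2\sinh(\pi\nu/2)}\ge\pi\nu e^{-\pi\nu/2}.
\end{equation}
Hence $W$ is positive and convex on this interval. The function $Z=W'-qW$ is positive near $\rho=0$ and obeys $Z'=-qZ-q'W\ge-qZ$. It therefore stays positive, so $W'/W\ge q$.

Put $\rho_0=\min(\kappa,1/\nu)$. Convexity gives $W(\rho_0)\ge\rho_0W'(0)$, and $\int_0^{\rho_0}q\,d\rho\le2\sqrt{\nu\rho_0}\le2$. Integrating $W'/W\ge q$ from $\rho_0$ to $\kappa$ and using Eq.~(\ref{EQ}), we obtain
\begin{equation}
F(0)\ge\frac{\rho_0}\kappa\,W'(0)\,e^{Q-2}\ge\frac{\pi\nu\,e^{-E}}{e^2\max(1,\kappa\nu)} .
\end{equation}
The measure $\sigma=\sigma_F/8\nu$ has total variation below one and satisfies the lemma with $\delta\sqrt N=3/4$. Thus $\epsilon_*(N)\ge F(0)/16\nu$. Since $\pi/(16e^2)>1/40$, this proves Eq.~(\ref{main}).

\textit{Lower bound at constant error.} Suppose $1\le N\le\exp(\pi\kappa-\pi^2\kappa^{2/3})$, which forces $\kappa>1$. In Eq.~(\ref{F}), set $\nu=\kappa$ and let $\mu$ be normal with standard deviation $w=\kappa^{-1/3}/2$. Letting $y\uparrow\pi/2$ in Eq.~(\ref{small}) gives
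\begin{equation}
|F(\lambda)|\le\exp\Big(\frac{\pi^2}{8w^2}-\frac{\pi\kappa}2\Big)\le\frac1{\sqrt N}\qquad(\lambda\ge1).
\end{equation}
From $|\tanh u-u|\le|u|^3/3$ we get $F(0)\ge1-15\kappa^2w^6/18>0.98$.

In class (ii), use Eq.~(\ref{tv}) with $M=w^2+|1+e^{i\xi}|^2=w^2+4u^2/(u^2+\pi^2/4)$. Here $\int d\xi/M=2\pi/(w\sqrt{w^2+4})\le\pi/w$, and the Gaussian integral gives
\begin{equation}
\|\sigma_F\|^2\le\frac{2+\pi^2/4+w^2/2}{\sqrt\pi}<4 .
\end{equation}
In both classes, $\sigma=\sigma_F/2$ therefore satisfies the lemma with $\delta\sqrt N=1/2$. Hence $\epsilon_*(N)\ge0.49/\sqrt2>1/3$, which completes the proof of the theorem.

\end{document}
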